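# Finite-dimensional irreducible representations of the orthogonal twisted $q$-Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional simple modules of the twisted $q$-Yangian $\mathrm Y^{\rm tw}_q(\mathfrak o_N)$, for every $N\ge3$ and every $q$ that is not a root of unity. Equivalently, we classify those of the split affine $\imath$quantum group of type $A^{(1)}_{N-1}$. The classification includes the modules with no classical limit. This settles the orthogonal case left open by Gow and Molev.

## 1. Introduction

Let $q\in\mathbb C^\times$ not be a root of unity. Put $\xi=q-q^{-1}$ and
$$R(u,v)=\sum_{i,j}(q^{-\delta_{ij}}u-q^{\delta_{ij}}v)E_{ii}\otimes E_{jj}-\xi u\sum_{i>j}E_{ij}\otimes E_{ji}-\xi v\sum_{i<j}E_{ij}\otimes E_{ji}.$$
The algebra $Y=Y_N=\mathrm Y^{\rm tw}_q(\mathfrak o_N)$ of Molev, Ragoucy and Sorba [MRS] is generated by the coefficients of $s_{ij}(u)=\sum_{r\ge0}s_{ij}^{(r)}u^{-r}$, $1\le i,j\le N$. The matrix $S(u)=(s_{ij}(u))$ has lower unitriangular constant term and satisfies
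$$R(u,v)S_1(u)R^t(1,uv)S_2(v)=S_2(v)R^t(1,uv)S_1(u)R(u,v),\tag{1}$$
where $t$ transposes the first factor. The elements
$$B_k=s^{(0)}_{k+1,k}/\xi\quad(0<k<N),\qquad B_0=B_N=s^{(1)}_{1N}/\xi$$
generate a subalgebra $\mathcal O$. This is the split affine $\imath$quantum group of type $A^{(1)}_{N-1}$ [K, L].

All modules below are finite-dimensional. A *twist* of a module replaces $S(u)$ by $g(u)S(u)$, with $g\in1+u^{-1}\mathbb C[[u^{-1}]]$.

### Previous results

Simple modules have been classified in the following related cases:

- Olshanski's twisted Yangians, by Molev [M].
- The symplectic algebra $\mathrm Y_q^{\rm tw}(\mathfrak{sp}_{2n})$, by Gow and Molev [GM].
- The $q$-Onsager algebra ($N=2$) with $B_0,B_1$ diagonalizable, by Ito and Terwilliger [IT].
- The finite-type subalgebra $U'_q(\mathfrak{so}_N)$, by Iorgov and Klimyk [IK]; see also [W1, Wa].

The orthogonal twisted $q$-Yangian is left open in [GM], and the problem is recorded as open in [L]. The difficulty is that $Y$ has no Cartan subalgebra with root vectors.

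For $N\ge3$, known results include identities for Sklyanin determinants [JZ], the one-dimensional modules [S], and results on generic irreducibility and boundary $q$-characters [AV, ALPV]. I know of no earlier classification for any $N\ge 3$.

### New results

Fix $q^{1/2}$ and $\mathrm i=\sqrt{-1}$. Put $\kappa=\mathrm iq^{-1/2}$, $[m]=(q^m-q^{-m})/\xi$ and $\theta_p=(q^p+q^{-p-1})/\xi$. The four sets
$$\Sigma_0=\{\kappa[m]:m\in\mathbb Z\},\quad \Sigma_{1/2}=\{\kappa[m]:m\in\tfrac12+\mathbb Z\},\quad \Sigma_\pm=\{\pm\theta_p:p\in\mathbb Z\}$$
are disjoint. A simple module is *classical* if the $B_k$ are diagonalizable and their spectra all lie in $\Sigma_0$, or all lie in $\Sigma_{1/2}$. In the second case it is *half-integral*.

The letters $P,P_j$ denote monic polynomials with nonzero roots. For $\ell=(\ell_+,\ell_-)\in\mathbb Z^2$ put $|\ell|=(|\ell_+|,|\ell_-|)$ and
$$\psi_a=\frac{u-q^2a}{u-a},\qquad \psi_P=\prod_{P(a)=0}\psi_a,\qquad \eta_\ell=\frac{(u-q^{\ell_+-1})(u+q^{\ell_--1})}{(u-q^{-1})(u+q^{-1})}.$$
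Roots are counted with multiplicity. We write $\doteq$ for equality up to a nonzero constant factor.

Let $n=\lfloor N/2\rfloor$. In §3 we attach to each classical simple module a *highest weight* $(f_1,\dots,f_n)$. It consists of rational functions equal to $1$ at $\infty$, and it determines a top weight $\lambda\in(\frac12\mathbb Z)^n$.

**Theorem A.** *Let $N\ge3$. A classical simple module is determined up to twist by its highest weight. The highest weights that occur are exactly the following.*

1. *If $N=2n+1$:*
$$f_1=\psi_{P_1}\eta_\ell,\qquad f_j=\psi_{P_j}\ \ (j\ge2),$$
*with $\ell\in\{0,1\}^2$.*

2. *If $N=2n$:*
$$f_1\doteq\psi_{P_1}\frac{\eta_\ell(u)}{\eta_\ell(u^{-1})},\qquad f_2=\psi_{P_2}\frac{\eta_{|\ell|}}{\eta_\ell},\qquad f_j=\psi_{P_j}\ \ (j\ge3).$$
*Here $\ell\in\mathbb Z^2$, the polynomial $P_1$ is a product of factors $(u-a)(u-q^{-2}a^{-1})$, and $P_1(q^{\ell_+-1})P_1(-q^{\ell_--1})\ne0$.*

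*The data $(\ell,P_1,\dots,P_n)$ are unique. The module is half-integral exactly when $\ell_++\ell_-$ is odd.*

**Theorem B.** *Let $N\ge3$. Up to twist, the non-classical simple modules correspond bijectively to the pairs $(\varepsilon,L)$, where*

- *$\varepsilon\in\{\pm\}^{N-1}$;*
- *$L$ is a half-integral simple module of $\mathrm Y^{\rm tw}_{-q}(\mathfrak o_N)$, taken up to twist;*
- *if $N$ is even, the top weight of $L$ has $\sum_j(\lambda_j-\frac12)$ even.*

*The module attached to $(\varepsilon,L)$ has dimension $2^{-\lfloor(N-1)/2\rfloor}\dim L$.*

**Theorem C.** *Let $N\ge3$. Up to twist, every simple module is a subquotient of $V(a_1)\otimes\dots\otimes V(a_r)\otimes C$. Here the $V(a_i)$ are vector evaluation modules of the quantum loop algebra. The module $C$ is one-dimensional, or one of the two Clifford modules of §4, or the Möbius module of §4.*

By Proposition 2, these theorems also classify the simple $\mathcal O$-modules.

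The proof replaces root vectors by the entries of $S(u)$ in bases that depend on the weight. This is a form of Baxter's vertex–face transformation, used for open spin chains in [CLSW]. The conditions in ranks $N=2,3$ are then obtained by descent at points where $S(u)$ degenerates. The use of an outer automorphism for even $N$ follows [M].

### Results quoted

An *L-operator* on a finite-dimensional space $W$ is a rational matrix $T(u)$ over $\operatorname{End}W$ with the following properties: $R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v)$; $T(\infty)$ is lower triangular; $T(0)$ is upper triangular; and $T_{kk}(0)T_{kk}(\infty)=1$. It makes $W$ a module over the quantum loop algebra.

**(F1)** [MRS; JZ, §4]. If $T$ is an L-operator on $W$ and $M$ is a $Y$-module, then $T(u)S(u)T(u^{-1})^t$ makes $W\otimes M$ a $Y$-module.

Let $u_i=uq^{2-2i}$ and $\bar R_{ij}=R^t_{ij}(1,u_iu_j)/(1-u_iu_j)$, and let $\mathsf A$ be the $q$-antisymmetrizer. Then
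$$\mathsf A\,S_1(u_1)\bar R_{12}\cdots\bar R_{1N}S_2(u_2)\bar R_{23}\cdots S_N(u_N)=\mathsf A\operatorname{sdet}S(u),$$
and the Sklyanin determinant $\operatorname{sdet}S(u)$ has central coefficients.

**(F2)** [IK, §§3, 5]. After multiplication by $q^{1/2}$, the elements $B_2,B_1,s_{31}^{(0)}/\xi$ satisfy the cyclically symmetric relations of $U'_q(\mathfrak{so}_3)$. The modules of this algebra are completely reducible. On a simple module the three elements are diagonalizable. Either all three have spectrum $\{\kappa[-l],\kappa[1-l],\dots,\kappa[l]\}$, or all three have spectrum in $\Sigma_+\cup\Sigma_-$.

**(F3)** [CP; GM, §3]. Let $T$ be a $2\times2$ L-operator. If $\zeta\ne0$, $T_{12}(u)\zeta=0$ and $T_{kk}(u)\zeta=\tau_k(u)\zeta$, then $\tau_2/\tau_1\doteq\psi_P$ for some $P$.

## 2. The reflection equation as a linear system

In §§2–5 we allow $N\ge2$.

Extend the standard basis by $e_{k+N}=u^{-1}e_k$. Accordingly, extend matrix entries by $X_{i+N,j}=uX_{ij}$ and $X_{i,j+N}=u^{-1}X_{ij}$. Let $\Pi(u)e_k=e_{k+1}$. Both $R$-matrices in (1) commute with $\Pi(u)\otimes\Pi(v)$. Hence the *rotation* $S\mapsto\Pi^{-1}S\Pi$ is an automorphism of $Y$, and it sends $B_k$ to $B_{k+1}$.

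Conjugation by a diagonal sign matrix is also an automorphism. We write $M^\sharp$ for the pullback of $M$ under conjugation by $\operatorname{diag}(-1,1,\dots,1)$. The upper left corners of $S$ give homomorphisms $Y_{N'}\to Y_N$ for $N'\le N$.

Let $K_k$ multiply $e_k,e_{k+1}$ by $q,q^{-1}$ and fix the other basis vectors. Let $J_k(u)$ send $e_k\mapsto q^{-1}e_{k+1}$ and $e_{k+1}\mapsto-e_k$, and kill the others.

A *$B$-space* is a vector space with operators $B_k$, $k\in\mathbb Z/N$. A *$B$-map* intertwines these operators. For a $B$-space $M$, let $V(u)\otimes M$ and $V^\vee(u)\otimes M$ denote $\mathbb C^N\otimes M$ with the operators $K_kB_k+J_k(u)$ and $K_k^{-1}B_k+J_k(u)$ respectively.

In (1), take the coefficient of $u^2$ and the $(k+1,k)$ entry in the first factor. Together with rotation, this shows that $X=S(u)$ solves
$$(K_kB_k+J_k(u))X=X(K_k^{-1}B_k+J_k(u)),\qquad k\in\mathbb Z/N.\tag{2}$$
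That is, $S(u)$ is a $B$-map $V^\vee(u)\otimes M\to V(u)\otimes M$.

Give the factors numbered $1,2$ the parameters $u,v$. After tensoring on the right with any $B$-space, the following are $B$-maps:
$$R(u,v):V_2\otimes V_1\to V_1\otimes V_2,\qquad R(u,v):V_1^\vee\otimes V_2^\vee\to V_2^\vee\otimes V_1^\vee,$$
$$R^t(1,uv):V_1^\vee\otimes V_2\to V_2\otimes V_1^\vee,\qquad R^t(1,uv):V_2^\vee\otimes V_1\to V_1\otimes V_2^\vee.$$
The first two are the standard intertwining relations of $R$. The other two follow by transposition, using $J_k(u^{-1})^t=-J_k(u)K_k=-K_k^{-1}J_k(u)$. The same identity gives a bijection
$$\operatorname{Hom}_B(V^\vee(u)\otimes M,M')\cong\operatorname{Hom}_B(M,V(u^{-1})\otimes M'),\tag{3}$$
which sends $\pi$ to the map $w\mapsto\sum_je_j\otimes\pi(e_j\otimes w)$.

Give $E_{ij}u^{-r}$ the degree $i-j+rN$. The next lemma is a leading-term argument of the kind used for K-matrices in [AV].

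**Lemma 1.** *Let $X\ne0$ be a Laurent series in $u^{-1}$ solving (2), with coefficients in any bimodule over the $B_k$. Its component of lowest degree is $u^{-r}\phi$ times the identity matrix, where $\phi$ commutes with all $B_k$. In particular $X_{11}\neq0$. For a Laurent series in $u$, the same holds for the component of highest degree.*

*Proof.* Let $X_0,X_1$ be the components of lowest and next degree. Let $-E_k$ be the part of $J_k$ of degree $-1$. Then $X_0$ commutes with all $E_k$. These generate the matrix algebra over $\mathbb C(u)$, so $X_0=u^{-r}\phi\cdot1$.

In the next degree, $K_kB_kX_0-X_0K_k^{-1}B_k=[E_k,X_1]$. Adding the diagonal entries $k$ and $k+1$ gives $(q+q^{-1})[B_k,\phi]=0$. For series in $u$, use the part of $J_k$ of degree $1$. ∎

**Proposition 2.**

*(a) There is a central series $z(u)\in1+u^{-1}Y[[u^{-1}]]$ such that $z(u)^{-1}S(u)$ has coefficients in $\mathcal O$. Hence restriction is a bijection from simple $Y$-modules up to twist onto simple $\mathcal O$-modules.*

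*(b) On a simple $Y$-module, the solutions of (2) form a line over $\mathbb C((u^{-1}))$, spanned by a rational solution.*

*(c) Let $X$ solve (2) on a finite-dimensional $B$-space $M$, with lowest component $1$. If $M$ is simple or $X_{11}$ is scalar, then $S=X$ defines a $Y$-module with the given $B_k$.*

*Proof.* (a) Since $\sum_{i=1}^Nq^{2r(i-1)}\ne0$, we can choose a central $z$ recursively so that $\tilde S=z^{-1}S$ has Sklyanin determinant $1$.

Suppose $\tilde S$ is nonzero modulo $\mathcal O$, and apply Lemma 1 to the bimodule $Y/\mathcal O$. For some $r\ge1$, all coefficients of degree less than $rN$ lie in $\mathcal O$, and all $\tilde s_{ii}^{(r)}$ have the same class $\phi\ne0$.

In (F1), $\mathsf A$ has degree $0$, and every other factor is a diagonal matrix plus terms of positive degree. So the coefficient of $u^{-r}$ in the determinant is $\sum_iq^{2r(i-1)}\phi\neq0$ modulo $\mathcal O$. This is a contradiction.

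Thus $S\mapsto\tilde S$ is a homomorphism $Y\to\mathcal O$ that fixes $\mathcal O$. The bijection follows because $z$ is scalar on simple modules.

(b) By (a), Schur's lemma and Lemma 1, the map $X\mapsto\operatorname{tr}X_{11}$ is injective on solutions. The system (2) is defined over $\mathbb C(u)$.

(c) The degree-zero part of the $(k,k)$ entry of (2) shows that $X$ recovers the given $B_k$.

Let $\Delta$ be the difference of the two sides of (1). It is a $B$-map $V_1^\vee\otimes V_2^\vee\otimes M\to V_1\otimes V_2\otimes M$. If $\Delta\ne0$, apply Lemma 1 in the first factor and then in the second. Some coefficient of $\Delta_{11,11}$ is then nonzero and commutes with all $B_k$. However,
$$\Delta_{11,11}=(q^{-1}u-qv)(q^{-1}-quv)[X_{11}(u),X_{11}(v)].$$
This vanishes if $X_{11}$ is scalar. If $M$ is simple, the coefficient would be a nonzero scalar of trace zero. So $\Delta=0$. ∎

Call a module *rational* if $S(u)$ is rational and $s_{11}(u)=c(u)s_{11}(u^{-1})$ for a scalar rational function $c$ with $c(0)=1$. Then $s_{11}(0)=1$. By Lemma 1, $S(0)$ is defined and upper unitriangular.

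Let $\mathbf s(u):M\to V(u^{-1})\otimes V(u)\otimes M$ correspond to $S(u)$ under (3), and let $\mathsf P$ be the flip. In a rational module,
$$R(u,u^{-1})\mathsf P\,\mathbf s(u)=(q^{-1}u-qu^{-1})\,c(u)\,\mathbf s(u^{-1}).\tag{4}$$
Indeed, after $u\mapsto u^{-1}$ both sides correspond to solutions of (2) with the same $(1,1)$ entry. In particular $s_{kk}(u)=c(u)s_{kk}(u^{-1})$ for all $k$.

Every simple module has a rational twist. By Proposition 2(b) we can make $S$ rational, and then (4) holds for some scalar $c$. A further twist by a rational $g$ multiplies $c$ by $g(u)/g(u^{-1})$, so we can arrange $c(0)=1$. **From now on simple modules are taken to be rational.**

## 3. Highest weight theory

Suppose $B_kw=\kappa[m]w$, and put
$$x_\pm(m)=e_k\mp\kappa q^{\mp m}e_{k+1},\qquad y_\pm(m)=e_k\mp\kappa q^{\pm m}e_{k+1}.\tag{5}$$
A $2\times2$ computation shows that $x_\pm(m)\otimes w\in V(u)\otimes M$ and $y_\pm(m)\otimes w\in V^\vee(u)\otimes M$ have $B_k$-eigenvalue $\kappa[m\pm1]$. The computation is valid with any nonzero number in place of $q^m$. The sets $\Sigma_\pm$ correspond to $q^m\in\mp\mathrm iq^{1/2+\mathbb Z}$.

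**Lemma 3.** *Let $N\ge3$ and let $M$ be simple. Either $M$ is classical, or each $B_k$ is diagonalizable with spectrum in $\Sigma_{\varepsilon_k}$ for some sign $\varepsilon_k$. If $M$ is classical, so are its composition factors over $Y_2$ and $Y_3$.*

*Proof.* By (F2) and rotation, $B_k$ is diagonalizable, and $M=\bigoplus M_\Sigma$ according to the set $\Sigma$ that contains the eigenvalue. By (5), the spectrum of $B_k$ on $\mathbb C^N\otimes M_\Sigma$ also lies in $\Sigma$, for both actions. By (2), each $M_\Sigma$ is therefore a submodule, so only one occurs.

Now (F2) compares the spectra of $B_k$ and $B_{k+1}$. After rotating the corner $Y_3$, it also compares those of $B_2$ and $s_{12}^{(1)}/\xi$. The latter element is the $B_0$ of $Y_2$. ∎

### Weight-dependent bases

Divide $1,\dots,N$ into consecutive two-element blocks numbered $1,\dots,n$. If $N$ is odd, these are preceded by the block $\{1\}$, numbered $0$. If block $j$ is $\{k,k+1\}$, put $H_j=B_k$. The $H_j$ commute, by (2).

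A rational module is *admissible* if it is the sum of the weight spaces
$$M_\nu=\{w:H_jw=\kappa[\nu_j]w\text{ for all }j\},\qquad\nu\in(\tfrac12\mathbb Z)^n.$$
Classical simple modules are admissible.

We use the indices $-n,\dots,n$, omitting $0$ when $N$ is even. Let $\epsilon_1,\dots,\epsilon_n$ be the unit vectors, and put $\epsilon_{-j}=-\epsilon_j$, $\epsilon_0=0$ and $\nu_0=0$. Order weights lexicographically, starting from the last coordinate. Then $\epsilon_i$ increases with $i$.

For $w\in M_\nu$, set $[x_{\pm j}w]=x_\pm(\nu_j)\otimes w$, formed in block $j$, and set $[x_0w]=e_1\otimes w$. Define $[y_iw]$ in the same way. Both $[x_iw]$ and $[y_iw]$ have weight $\nu+\epsilon_i$. Since $q^m+q^{-m}\ne0$, each family is a basis of $\mathbb C^N\otimes w$. We iterate the notation, as in $[x_ix_jw]=[x_i[x_jw]]$.

Define operators $\sigma_{ia}(u)$ on $M$ by
$$S(u)[y_aw]=\sum_i[x_i\,\sigma_{ia}(u)w].$$
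The operator $\sigma_{ia}$ has weight $\epsilon_a-\epsilon_i$. We call it *raising* if $i<a$.

At $u=0$ and $u=\infty$, the $(k,k)$ entry of (2) reads $s_{k+1,k}+q^{-1}s_{k,k+1}=\xi B_k$. With (5) this gives
$$\sigma_{jj}(\infty)=1,\qquad\sigma_{jj}(0)=q^{2\nu_j}\quad\text{on }M_\nu\qquad(j\ge0).\tag{6}$$

Next we write the $R$-matrices in these bases. They preserve weights, and $R$ also preserves the pair of blocks involved. Hence, on both the $x$-vectors and the $y$-vectors, $R(u,v)$ sends the vector with labels $(i,j)$ in the factors $(1,2)$ to $r_{ij}\,(i,j)+r'_{ij}\,(j,i)$. Unless $i=-j\neq0$, the coefficients have their usual values
$$r_{ij}=q^{-\delta_{ij}}u-q^{\delta_{ij}}v,\qquad r'_{ij}=-\xi(u\delta_{i<j}+v\delta_{i>j}).$$
For different blocks this is immediate. For $i=j$, compare coefficients of $e_k\otimes e_k$.

For $i=-j\ne0$, comparing coefficients of $e_k\otimes e_k$ and $e_k\otimes e_{k+1}$ gives
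$$r_{ij}=(u-v)\frac{q^{m'}+q^{-m'}}{q^m+q^{-m}},\qquad m=\nu_{|i|},\quad m'\in\{m-1,m+1\}.$$
So $r_{ij}\doteq u-v$ whenever $i\ne j$.

Similarly, $R^t(1,uv)$ sends $[y_ax_jw]$ to $q^{\delta_{aj}}(1-uv)[x_jy_aw]$ if $a\ne-j$. For $a=j$, this is seen from the coefficient of $e_k\otimes e_{k+1}$. It sends $[y_ax_{-a}w]$ to a combination of the vectors $[x_jy_{-j}w]$.

Let $*$ denote a scalar Laurent polynomial, which may depend on the indices and on the weight. The entries of (1) are then
$$r_{ij}A_{ijab}(u,v)+r'_{ji}A_{jiab}(u,v)=r_{ab}A_{jiba}(v,u)+r'_{ab}A_{jiab}(v,u),\tag{7}$$
where
$$A_{ijab}(u,v)=\delta_{a\ne-j}\,q^{\delta_{aj}}(1-uv)\,\sigma_{ia}(u)\sigma_{jb}(v)+*\,\sigma_{i,-j}(u)\sigma_{-a,b}(v).$$

For $i,a\geq0$ put $t_{ia}=q^{-\nu_a}\sigma_{ia}$ on $M_\nu$. Suppose $i,j,a,b\ge0$, and $w\in M_\nu$ is killed by $\sigma_{-a,b}$ and $\sigma_{-b,a}$. Then $A_{ijab}(u,v)w=(1-uv)q^{\nu_a+\nu_b+\delta_{ab}}t_{ia}(u)t_{jb}(v)w$. So on $w$, equation (7) becomes the RTT relation
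$$r_{ij}t_{ia}(u)t_{jb}(v)+r'_{ji}t_{ja}(u)t_{ib}(v)=r_{ab}t_{jb}(v)t_{ia}(u)+r'_{ab}t_{ja}(v)t_{ib}(u).\tag{8}$$

Finally, the vectors $x_\mp(m\pm1)/(1+q^{\pm2m})$ form the basis dual to $y_\pm(m)$. Hence $\mathbf s(u)w=\sum_{i,a}d_a[x_{-a}x_i\,\sigma_{ia}(u)w]$ with constants $d_a\ne0$. For $i+a\ne0$, equation (4) now gives, on each weight space,
$$(u-u^{-1})\sigma_{ia}(u)\doteq(q^{-1}u-qu^{-1})c(u)\,\sigma_{-a,-i}(u^{-1})+*\,\sigma_{-a,-i}(u).\tag{9}$$

### Triangular decomposition

Let $\pi_\nu$ be the projection onto $M_\nu$. Let $\mathcal E_\alpha$ be the span of the coefficients of all $\sigma_{ia}(u)\pi_\nu$ with $\epsilon_a-\epsilon_i=\alpha$.

**Lemma 4.** *On an admissible module, the image of $Y$ is spanned by the products $\mathcal E_{\alpha_1}\cdots\mathcal E_{\alpha_r}$ with $\alpha_1\le\dots\le\alpha_r$.*

*Proof.* The $\mathcal E_\alpha$ generate this image. The coefficients of a rational function span the same space as its values. So by (9), only the $\sigma_{ia}$ with $i+a\ge0$ are needed.

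Let $\sigma_{ia},\sigma_{jb}$ be two such operators, with weights $\alpha>\beta$. Then $i<j$ or $a>b$, and in either case $a>-j$.

If $i<j$, equation (7) contains $\sigma_{ia}(u)\sigma_{jb}(v)$ with a nonzero coefficient. The right factor of every other term is one of $\sigma_{-a,b},\sigma_{-b,a},\sigma_{ia},\sigma_{ib}$.

If $a>b$, equation (7) for the indices $j,i,b,a$ contains $\sigma_{ia}(v)\sigma_{jb}(u)$ with a nonzero coefficient. The other right factors are $\sigma_{-a,b},\sigma_{-b,a},\sigma_{ia},\sigma_{ja}$.

In both cases the listed factors have weight greater than $\beta$. Therefore
$$\mathcal E_\alpha\mathcal E_\beta\subset\sum_{\beta'>\beta}\mathcal E_{\alpha+\beta-\beta'}\mathcal E_{\beta'}.$$
Each such rewriting keeps the length of a product and increases its sequence of weights lexicographically from the right. There are finitely many such sequences, so the process terminates. ∎

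A *highest vector* is a nonzero weight vector $\zeta$ that is killed by the raising operators and satisfies $\sigma_{jj}(u)\zeta=\mu_j(u)\zeta$ for all $j\ge0$. By (9) it is also an eigenvector of $\sigma_{-j,-j}$. The eigenvalue $\mu_{-j}$ is determined by $\mu_j$, $c$ and the weight $\lambda$ of $\zeta$.

By Lemma 4, the weights of $Y\zeta$ are at most $\lambda$, and $(Y\zeta)_\lambda=\mathbb C\zeta$. So $Y\zeta$ has a unique simple quotient.

The *highest weight* of $\zeta$ is defined by $f_j=\mu_j/\mu_{j-1}$, except that
$$f_1=\frac{q^{2\lambda_1}\mu_1(u)}{c(u)\,\mu_1(u^{-1})}\qquad\text{for even }N.$$
It does not change under twists.

**Proposition 5.** *A classical simple module has a highest vector $\zeta$. Every weight vector killed by the raising operators is a multiple of $\zeta$. The highest weight determines the module up to twist.*

*Proof.* Let $\lambda$ be the largest weight. On $M_\lambda$ the $\sigma_{jj}$, $j\ge0$, commute. For the pair $\sigma_{00}(u)=s_{11}(u)$ and $\sigma_{00}(v)$ this follows from (1). For the other pairs it follows from (8) with $(a,b)=(i,j)$ and $i\le j$. A common eigenvector is a highest vector.

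A nonzero weight vector killed by the raising operators generates $M$. By Lemma 4 its weight is $\lambda$, which proves the second claim.

By (6), $f_j(0)=q^{2(\lambda_j-\lambda_{j-1})}$, except that $f_1(0)=q^{4\lambda_1}$ for even $N$. So $f$ determines $\lambda$.

Let $M,M'$ have the same highest weight, and twist so that $\mu_1=\mu_1'$. Then all the $\mu_j$ agree, and so do the functions $c$. For odd $N$ the latter follows from $c(u)=\mu_0(u)/\mu_0(u^{-1})$. Thus $M\oplus M'$ is admissible and $(\zeta,\zeta')$ is a highest vector. Both $M$ and $M'$ are simple quotients of $Y(\zeta,\zeta')$, so they are isomorphic. ∎

**Lemma 6.** *Let $N$ be even and let $M$ be classical simple. Then $M^\circ=\bigoplus_rM_{\lambda-2r\epsilon_1}$ is a simple $Y_2$-module. The highest vector of $M^\sharp$ is that of $(M^\circ)^\sharp$, and its eigenvalues satisfy $\mu_j^\sharp=\mu_j$ for $j\ge2$.*

*Proof.* By Lemma 4, $M^\circ=Y_2\zeta$. All raising operators other than $\sigma_{-1,1}$ kill $M^\circ$. So every nonzero $Y_2$-submodule contains $\zeta$, by Proposition 5.

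For $i,a\in\{\pm1\}$ and $b=j\ge2$, equation (7) reduces on $M^\circ$ to $[\sigma_{ia}(u),\sigma_{jj}(v)]=0$. Hence $\sigma_{jj}$ is scalar on $M^\circ$. Finally, $\sharp$ negates the first coordinate of each weight and fixes these $\sigma_{jj}$. ∎

## 4. Constructions

### Tensor products

Let $W_r(a)$ be the evaluation module on the $r$th quantum exterior power of $\mathbb C^N$. It has a basis indexed by configurations of $r$ particles on distinct sites among $1,\dots,N$. The entry $T_{kl}$ of its L-operator moves a particle from $k$ to $l$.

The submatrix of $T(u)$ belonging to a block acts as $1$ if the block is empty, and as a scalar if it is full. If a two-element block holds one particle, the submatrix acts as $R(u,a)/(u-a)$, with $R$ taken for $N=2$. The $B$-space underlying $W_1(a)\otimes M$ is $V(a)\otimes M$.

**Lemma 7.** *Let $M$ be classical simple and $1\le j\le n$. Then $W_{n-j+1}(a)\otimes M$ is admissible, with the same $c$. Its top weight space is one-dimensional. Its eigenvalues are $\psi_a\mu_i$ for $i\ge j$, and $\mu_i$ for $0\le i<j$.*

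*Proof.* Regard $S(u)$ as the vector $\sum e_i\otimes e_l\otimes s_{il}(u)$. Tensoring multiplies this vector by $T_1(u)T_2(u^{-1})$. So the RTT relation preserves (4).

By (5), an empty or full block leaves the corresponding weight coordinate unchanged, and a half-filled block changes it by $\pm1$. The top vector therefore has one particle, in the state $x_+(\lambda_i)$, in each block $i\ge j$.

The new generators are $\sum_{k,l}T_{pk}(u)T_{p'l}(u^{-1})\otimes s_{kl}(u)$. Let $p,p'$ lie in block $i$. A term with $k$ or $l$ outside this block lowers its particle number, so it does not contribute to the eigenvalue. This settles the empty blocks.

For a half-filled block, apply $R(u,a)S_1(u)R^t(u^{-1},a)$ to $[y_ix_i\zeta]$. From right to left, the factors contribute $q(u^{-1}-a)$, $\mu_i(u)$ and $q^{-1}u-qa$. Dividing by $(u-a)(u^{-1}-a)$ gives $\psi_a\mu_i$. ∎

### Basic modules

Suppose we are given operators $I_{ij}=I_{i+N,j+N}$ for $j<i<j+N$. Put $B_k=I_{k+1,k}/\xi$ and $\bar B_k=I_{k+N,k+1}/\xi$. Assume the following.

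1. $B_k$ commutes with $I_{ij}$ if neither $i$ nor $j$ is congruent to $k$ or $k+1$ modulo $N$.
2. Whenever they are defined, the pairs $(Z,Z')=(I_{kj},I_{k+1,j})$ and $(I_{ik},I_{i,k+1})$ satisfy
$$qB_kZ-ZB_k=Z',\qquad qZ'B_k-B_kZ'=Z.$$
3. $B_k$ commutes with $\bar B_k$.

Then
$$s_{jj}(u)=1,\qquad s_{ij}(u)=\frac{I_{ij}-q^{-1}u^{-1}I_{j+N,i}}{1-q^{-2}u^{-2}}\quad(j<i<j+N)\tag{10}$$
solves (2). Indeed, conditions 1 and 2 give the entries of (2) with no index, or exactly one index, in $\{k,k+1\}$. The remaining four entries say that $s_{k+1,k}+q^{-1}s_{k,k+1}=\xi B_k$ and that $B_k$ commutes with both summands. These follow from condition 3 and
$$s_{k,k+1}(u)=\xi\,\frac{u^{-1}\bar B_k-q^{-1}u^{-2}B_k}{1-q^{-2}u^{-2}}.$$
By Proposition 2(c), we obtain a rational module with $c=1$.

Let $\{k,k+1\}$ be block $j$, and let $w$ be a weight vector with $B_kw=\kappa[m]w$ and $\bar B_kw=\kappa[m']w$. Then $\sigma_{-j,j}w=0$, and (5) gives
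$$\sigma_{jj}(u)w=(1-\kappa q^ms_{k,k+1}(u))w=\eta_{(m-m',\,m+m')}\,w.\tag{11}$$

**Characters.** Taking all $I_{ij}=0$ gives the trivial module. For $N=2$ any two scalars $B_1$ and $\bar B_1=B_0$ are allowed. So for each $\ell\in\mathbb Z^2$ there is a character of $Y_2$ with $\mu_1=\eta_\ell$ and $\mu_1^\sharp=\eta_{-\ell}$. Up to twist, these are all its classical characters.

**Clifford modules** ($N\ge3$). Let $\mathrm{Cl}$ be generated by anticommuting $\gamma_1,\dots,\gamma_N$ with $\gamma_k^2=1$, and let it act on itself. Fix a sign, put $\gamma_{k+N}=\pm\gamma_k$, and set $I_{ij}=(1-q^{-1})\gamma_i\gamma_j$.

Then $B_k=\gamma_{k+1}\gamma_k/(1+q)$ has the eigenvalues $\kappa[\frac12]$ and $\kappa[-\frac12]$, and $\bar B_k=\mp B_k$. Conditions 1 and 3 are clear. Condition 2 holds because the pair $(\gamma_k,\gamma_{k+1})$ satisfies its two identities.

**The Möbius module** ($N\ge3$). On $(\mathbb C^2)^{\otimes N}$, let $p_k^+,p_k^-$ act as $E_{12},E_{21}$ in factor $k$. Extend by $p^\pm_{k+N}=p_k^\mp$. Put
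$$z_k^\pm=\kappa(qp_k^\mp p_k^\pm-p_k^\pm p_k^\mp),\qquad I_{ij}=\xi\kappa\sum_\pm p_j^\mp z^\pm_{j+1}\cdots z^\pm_{i-1}p_i^\pm .$$
Then $B_k=\kappa(p_k^+p_{k+1}^-+p_k^-p_{k+1}^+)$ has the eigenvalues $0,\pm\kappa$. The three conditions hold as follows.

- $B_k$ commutes with $z_k^\pm z_{k+1}^\pm$, which gives condition 1.
- Condition 2 reduces to the pairs $(p_k^\pm,\ z_k^\pm p_{k+1}^\pm)$ and $(p_k^\mp z_{k+1}^\pm,\ p_{k+1}^\mp)$. For these it follows from $q\kappa^2=-1$ and
$$p^\pm z^\pm=q\kappa p^\pm,\quad z^\pm p^\pm=-\kappa p^\pm,\quad p^\mp z^\pm=-\kappa p^\mp,\quad z^\pm p^\mp=q\kappa p^\mp.$$
- Each summand of $\bar B_k$ contains $p_k^\mp p_{k+1}^\mp$, so $B_k\bar B_k=\bar B_kB_k=0$. This gives condition 3.

**Proposition 8.** *Let $N\ge3$. Let $\ell\in\{0,1\}^2$ if $N$ is odd, and $\ell\in\mathbb Z^2$ if $N$ is even. There is a classical simple module $L_\ell$ with*
$$c=1,\qquad\mu_0=1\ \ (N\text{ odd}),\qquad\mu_1=\eta_\ell,\qquad\mu_j=\eta_{|\ell|}\ \ (j\ge2).$$

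*Proof.* It suffices to find a highest vector with these eigenvalues. For odd $N$, apply (11) to a vector of top weight in the trivial, Clifford or Möbius module.

For even $N$, consider in the same modules the subspace where $\nu_2,\dots,\nu_n$ are maximal. Joint eigenvectors of $B_1,\bar B_1$ in this subspace are highest vectors. The Clifford modules give $\ell=(\pm1,0)$ and $(0,\pm1)$.

In the Möbius module the subspace is a copy of $\mathbb C^2\otimes\mathbb C^2$. On it $\bar B_1=\kappa(p_1^+p_2^++p_1^-p_2^-)$, because $z_k^\pm z_{k+1}^\pm=1$ in each of the other blocks. So $(m,m')=(\pm1,0)$ and $(0,\pm1)$ all occur. We have now obtained every $\ell\in\{-1,0,1\}^2$.

Two operations give all other $\ell$. First,
$$\eta_{(\ell_++2,\ell_-)}=\eta_\ell\,\psi_{q^{\ell_+-1}},\qquad\eta_{(\ell_+,\ell_-+2)}=\eta_\ell\,\psi_{-q^{\ell_--1}}.\tag{12}$$
So Lemma 7 with $j=1$ lets us add $2$ to a nonnegative coordinate. Second, $L_\ell^\circ$ is one of the characters of $Y_2$ above, by Proposition 5. Lemma 6 then gives $L_\ell^\sharp=L_{-\ell}$. ∎

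## 5. Necessary conditions

Throughout this section $M$ is classical simple, with highest vector $\zeta$ of weight $\lambda$.

**Proposition 9.** *For each $j\ge2$, $f_j=\psi_P$ for some $P$.*

*Proof.* Let $U=\bigoplus_rM_{\lambda+r(\epsilon_{j-1}-\epsilon_j)}$. By Lemma 4, no weight of $M$ has a larger coordinate sum than $\lambda$. Hence $\sigma_{-a,b}U=0$ for $a,b\in\{j-1,j\}$.

By (6), (8) and the triangularity of $S(0)$ and $S(\infty)$, the matrix $(t_{ia})_{i,a\in\{j-1,j\}}$ is an L-operator on $U$. Apply (F3). ∎

**Lemma 10 (descent).** *Let $N\in\{2,3\}$. Suppose a nonzero $B$-map $V^\vee(b)\otimes M\to V(b)\otimes M$ kills all weight spaces of weight at least $\lambda$. Let $M'$ be a simple quotient of its image. Then $M'$ is classical with top weight $\lambda-1$. A twist of $M$ is the submodule of $V(b^{-1})\otimes M'$ generated by the top vector.*

*Proof.* The space $M'$ is an $\mathcal O$-subquotient of $V(b)\otimes M$. By Proposition 2(a) and (5), it is a classical simple $Y$-module. By (3), $M$ embeds in $V(b^{-1})\otimes M'$ over $\mathcal O$. This forces the top weight of $M'$ to be $\lambda-1$, and the image of $M$ to contain the top vector.

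The central series $z(u)$ is scalar on the top vector, and hence on the image of $M$. So the image is a $Y$-submodule. ∎

### The case $N=2$

**Proposition 11.** *Let $N=2$. After a twist, $c=1$, $\mu_1=\psi_P\eta_\ell$ and $\mu_1^\sharp=\psi_P\eta_{-\ell}$, for some $P$ and some $\ell\in\mathbb Z^2$.*

*Proof.* Let $\lambda_*$ be the lowest weight. Then $\mu_1^\sharp$ is the eigenvalue of $\sigma_{-1,-1}$ on the line $M_{\lambda_*}$. Let $\zeta'$ be the highest vector of the rotated module, with $B_0\zeta'=\kappa[\lambda']\zeta'$ and eigenvalue $\mu'$.

*Step 1: $\zeta'$ has nonzero components in $M_\lambda$ and in $M_{\lambda_*}$.* We use the flag argument of [ITT]. Let $F_i$ be the sum of the $B_1$-weight spaces of weight at most $\lambda-2i$. Let $G_i$ be the sum of the $B_0$-weight spaces of weight at least $\lambda'-2i$.

Each of $B_0,B_1$ changes the weight of the other by $0$ or $\pm2$. So, after subtracting suitable scalars, $B_1$ maps $F_{i+1}\cap G_i$ into $F_{i+2}\cap G_{i+1}$, and $B_0$ maps it into $F_i\cap G_{i-1}$. Hence $\sum_{i\ge0}F_{i+1}\cap G_i$ is a proper $\mathcal O$-submodule, and so it is zero. Thus $\zeta'\notin F_1$. The same argument for $M^\sharp$ handles $\lambda_*$.

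*Step 2: the ratio $\mu_1/\mu_1^\sharp$.* We have
$$S(u)\big((e_2-\kappa q^{\lambda'}u^{-1}e_1)\otimes\zeta'\big)=\mu'(u)\,(e_2-\kappa q^{-\lambda'}u^{-1}e_1)\otimes\zeta'.$$
Take the components of weights $\lambda+1$ and $\lambda_*-1$. By (5) and Step 1,
$$\mu_1\cdot(1-q^{\lambda'-\lambda-1}u^{-1})=\mu'\cdot(1-q^{\lambda-\lambda'-1}u^{-1}),$$
$$\mu_1^\sharp\cdot(1+q^{\lambda'+\lambda_*-1}u^{-1})=\mu'\cdot(1+q^{-\lambda'-\lambda_*-1}u^{-1}).$$
So $\mu_1/\mu_1^\sharp$ is a quotient of quadratic polynomials in $u^{-1}$, with numerator
$$\chi=(1-q^{\lambda-\lambda'-1}u^{-1})(1+q^{\lambda'+\lambda_*-1}u^{-1}).$$

*Step 3: a common zero.* Choose a scalar rational $g$ with $g(\infty)=1$ so that $\hat S=gS$ is a polynomial in $u^{-1}$ that vanishes nowhere on $\mathbb C^\times$. Let its term of highest degree be $\beta S(0)u^{-d}$. Then $g\mu_1$ is a polynomial of degree $d$ with leading coefficient $\beta q^{2\lambda}$.

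We claim that $g\mu_1$ and $g\mu_1^\sharp$ have a common zero unless $\dim M=1$. Suppose they have none. Then $g\mu_1$ divides $\chi$. So $d\le2$, and if $d=2$ then $\beta\in-q^{\mathbb Z}$.

If $d\le1$, the entries $\hat s_{kk}$ are scalar. If $d=2$, then $\hat s_{kk}=1+Zu^{-1}+\beta u^{-2}$ for some operator $Z$. By (4), this is a scalar multiple of $\hat s_{kk}(u^{-1})$. A non-scalar $Z$ would force $\beta=1$, which is not in $-q^{\mathbb Z}$. So the $\hat s_{kk}$ are scalar in all cases.

The $(1,2)$ entry of (2) reads $q[B_1,s_{12}(u)]=s_{22}(u)-s_{11}(u)$. A scalar commutator is zero, so $[B_1,B_0]=0$ and $\dim M=1$. This proves the claim.

*Step 4: induction on $\lambda-\lambda_*$.* If $\dim M=1$, the proposition was shown in §4. Otherwise let $b$ be a common zero. Then $\hat S(b)$ is nonzero and kills the weight spaces of weights $\lambda+1$ and $\lambda_*-1$. Weight $\lambda$ does not occur in $V^\vee(b)\otimes M$, by parity.

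Lemma 10 gives $M\subset V(b^{-1})\otimes M'$, where the extreme weights of $M'$ are $\lambda-1$ and $\lambda_*+1$. Thus $M$ contains both the top and the bottom vector of the tensor product. We have $(V(a)\otimes M')^\sharp\cong V(a)\otimes M'^\sharp$. So by Lemma 7, both $\mu_1$ and $\mu_1^\sharp$ are those of $M'$ multiplied by $\psi_{b^{-1}}$. ∎

### The case $N=3$

**Proposition 12.** *Let $N=3$. Then $f_1=\psi_P\eta_\ell$ for some $P$ and some $\ell\in\{0,1\}^2$.*

*Proof.* Write $f=f_1$. Twist so that $\mu_0=1$. Then $c=1$ and $\mu_1=f$.

By (F2), the set of weights is symmetric about $0$, so $\lambda\ge0$. We use induction on $2\lambda$. If $\lambda=0$, then $M=M_0$, all $B_k$ vanish, and $f=1$. Assume $\lambda>0$.

Two cases of (8) are
$$(u-v)\,t_{01}(u)t_{10}(v)\zeta=\xi v\,\big(t_{11}(u)t_{00}(v)-t_{11}(v)t_{00}(u)\big)\zeta,\tag{13}$$
and, on $M_{\lambda-1}$,
$$(u-v)\,t_{01}(u)t_{11}(v)=\xi v\,t_{11}(u)t_{01}(v)+(q^{-1}u-qv)\,t_{11}(v)t_{01}(u).\tag{14}$$
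By Lemma 4 and (9), the coefficients of $t_{10}(v)\zeta$ span $M_{\lambda-1}$. By Proposition 5 and (9), no nonzero vector of $M_{\lambda-1}$ is killed by all coefficients of $t_{01}(u)$.

*Step 1: descent at a pole.* Let $D(a)=\operatorname{ord}_af$. Let $\delta(a)=1$ for $a=\pm q^{-1}$, and $\delta(a)=0$ otherwise. Suppose some $a\ne\pm1$ satisfies
$$D(a)+\delta(a)<\min(0,D(a^{-1})).\tag{15}$$
By (9), at $b=a^{-1}$ the order of $\mu_{-1}$ is smaller than the orders of $\mu_0$ and $\mu_1$. Let $S^0\ne0$ be the leading Laurent coefficient of $S(u)$ at $b$. Let $t^0_{ij}$ be the coefficient of the same power of $u-b$ in $t_{ij}$. Then $t^0_{00}\zeta=t^0_{11}\zeta=0$.

Taking leading coefficients in (13) at $v=b$ gives $t_{01}(u)t^0_{10}\zeta=0$, so $t_{10}^0\zeta=0$. Taking them at $u=b$ gives $t_{01}^0M_{\lambda-1}=0$. Then (14) at $v=b$ gives $t_{01}(u)t_{11}^0M_{\lambda-1}=0$, so $t^0_{11}M_{\lambda-1}=0$.

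Thus $S^0$ kills the weight spaces of weights $\lambda+1$ and $\lambda$. By Lemmas 10 and 7, $f/\psi_a$ is the highest weight of a module with top weight $\lambda-1$. In this case we are done by induction.

*Step 2: a symmetry exchanging poles and zeros.* Let $M^\flat$ be $M$ with the operators $B^\flat_k=B_{4-k}$. It has the same weights as $M$.

Put $u'=-q^{-3}u^{-1}$, and let $e'_k$ be the periodic basis for the parameter $u'$. The map $\omega:e_k\mapsto(-q)^ke'_{5-k}$ is well defined. It satisfies $\omega J_k(u)=J_{4-k}(u')\omega$ and $\omega K_k=K_{4-k}^{-1}\omega$. Hence $\omega S(u)^{-1}\omega^{-1}$, as a function of $u'$, solves (2) for $M^\flat$. By Lemma 1 and Proposition 2(c), a scalar multiple of it makes $M^\flat$ a classical simple module.

We compute its highest weight. On the top weight space, $S(v)^{-1}$ contributes the factor $1/f(v)$. The $(1,1)$ entry of $S(v)^{-1}$ acts on $\zeta$ by the inverse of the Schur complement $t_{00}-t_{01}t_{11}^{-1}t_{10}$.

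At $u=q^2v$, equation (14) gives $t_{01}(v)t_{11}(v)^{-1}=q\,t_{11}(u)^{-1}t_{01}(u)$. By (13), the Schur complement is then $f(v)/f(q^2v)$. Therefore $M^\flat$ has highest weight
$$f^\flat(u)\doteq f(-q^{-1}u^{-1})^{-1}.$$
This involution sends $\psi_a$ to $\psi_{-q^{-3}/a}$ and exchanges $\eta_{(1,0)}$ with $\eta_{(0,1)}$. It therefore preserves the form we want. So we are also done if $f^\flat$ satisfies (15) at some point.

*Step 3: no descent is available.* Suppose neither $f$ nor $f^\flat$ satisfies (15) anywhere. Let $p(a)=\max(0,-D(a))$. Then $p(a)\le p(a^{-1})+\delta(a)$ for all $a$.

So the multiset of poles of $f$ consists of a part stable under inversion, together with $e\le2$ distinct extra poles from $\{\pm q^{-1}\}$. Apply the same reasoning to $f^\flat$. The zeros of $f$ consist of a part stable under $z\mapsto q^{-2}z^{-1}$, together with $e'\le2$ distinct extra zeros from $\{\pm1\}$.

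Let $d=\deg f$. The product of the poles is $\pm q^{-e}$, and the product of the zeros is $\pm q^{e'-d}$. Since $f(0)=q^{2\lambda}$,
$$0<2\lambda=e+e'-d,\qquad d\ge\max(e,e').$$

Suppose $d>e$. Then $d=e+1$ and $e'=2$. The inversion-stable part of the poles is a single point, which must be $1$ or $-1$. But both of these are zeros, a contradiction. So $d=e$, and by symmetry $d=e'$.

Hence $d=2\lambda\in\{1,2\}$. The poles of $f$ are simple and lie in $\{\pm q^{-1}\}$, and its zeros are simple and lie in $\{\pm1\}$. Together with $f(0)=q^d$, this leaves only $\eta_{(1,0)}$, $\eta_{(0,1)}$ and $\eta_{(1,1)}$. ∎

## 6. Proof of Theorem A

The first assertion is Proposition 5.

Note that $\psi_a(u)/\psi_a(u^{-1})\doteq\psi_a\psi_{q^{-2}/a}$. So Proposition 8 and repeated use of Lemma 7 produce every listed highest weight. It remains to prove necessity and uniqueness. We use that $\psi_P$ determines $P$, since $q$ is not a root of unity.

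**Odd $N$.** Apply Proposition 9 to $M$, and Proposition 12 to the simple quotient of $Y_3\zeta$. This gives the stated form. The total order of $f_1$ on the set $\pm q^{2\mathbb Z}$ is $\ell_\pm$, so the data are unique.

**Even $N$.** By (12), $\eta_{|\ell|}/\eta_\ell=\psi_{Q_\ell}$, where $Q_\ell$ has the simple roots
$$\pm q^{p-1},\qquad\ell_\pm\le p<|\ell_\pm|,\quad p\equiv\ell_\pm\pmod 2.$$
The polynomials $Q_\ell$ and $Q_{-\ell}$ are coprime.

Apply Proposition 11 to $M^\circ$. After a twist, $c=1$, $\mu_1=\psi_P\eta_\ell$ and $\mu_1^\sharp=\psi_P\eta_{-\ell}$. This gives the form of $f_1$.

Now apply Proposition 9 to both $M$ and $M^\sharp$, using Lemma 6. We get $\mu_2/\mu_1=\psi_{P'}$ and $\mu_2/\mu_1^\sharp=\psi_{P''}$. Hence $P'Q_{-\ell}=P''Q_\ell$, so $Q_\ell$ divides $P'$. This gives the form of $f_2$. Proposition 9 gives the other $f_j$.

If $P_1(\pm q^{\ell_\pm-1})=0$, remove the corresponding quadratic factor from $P_1$ and increase $\ell_\pm$ by $2$. By (12), $f_1$ is unchanged. The new $Q_\ell$ divides the old one, and the quotient is absorbed into $P_2$. After finitely many steps the nonvanishing condition holds.

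For uniqueness, the total order of $f_1$ on $\{q,q^3,q^5,\dots\}$ is congruent to $\ell_+$ modulo $2$. This is because $q^{-1}$ has even multiplicity in $P_1$. So two sets of data for the same $f$ have $\ell_+\equiv\ell'_+$, and likewise $\ell_-\equiv\ell_-'$. If $\ell_+<\ell'_+$, then (12) forces $P_1(q^{\ell_+-1})=0$, which is excluded. The other inequalities are excluded in the same way. So $\ell=\ell'$, and the polynomials agree.

For both parities of $N$, the value $f_1(0)$ shows that $2\lambda_1\equiv\ell_++\ell_-\pmod2$. ∎

## 7. Non-classical modules

For $U_q'(\mathfrak{so}_N)$, links between non-classical modules and spin modules appear in [IK, W2]. Here we use a Clifford algebra to pass from $q$ to $-q$.

In the standard basis, (1) is the system (7) with the usual $r_{ij},r'_{ij}$ and
$$A_{ijab}=(q^{-\delta_{aj}}-q^{\delta_{aj}}uv)s_{ia}(u)s_{jb}(v)-\xi(\delta_{j<a}+uv\,\delta_{a<j})s_{ij}(u)s_{ab}(v).$$
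Let $\mathrm{Cl}^0$ be the even part of $\mathrm{Cl}$, and suppose it commutes with the $s_{ij}$. Replace $q$ by $-q$ and $s_{ij}$ by
$$s'_{ij}=\gamma_i\gamma_js_{ij}.$$
This multiplies $A_{ijab}$ by $-\gamma_i\gamma_j\gamma_a\gamma_b$, and it multiplies both sides of (7) by $\gamma_j\gamma_i\gamma_a\gamma_b$. So $S$ satisfies the defining relations for $q$ if and only if $S'$ satisfies them for $-q$.

Put $g_k=\gamma_{k+1}\gamma_k$. Then $B'_k=-g_kB_k$. The algebra $\mathrm{Cl}^0$ is presented by $g_1,\dots,g_{N-1}$, subject to $g_k^2=-1$, with neighbours anticommuting and all other pairs commuting. For the parameter $-q$, the eigenvalue belonging to the weight $p+\frac12$ is $-\mathrm i(-1)^p\theta_p$.

**Proof of Theorem B.** By Lemma 3, a non-classical simple module has a sign vector $\varepsilon=(\varepsilon_1,\dots,\varepsilon_{N-1})$. Conjugations by diagonal sign matrices permute these vectors simply transitively. So we may assume that all signs are $+$.

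Let $M$ be such a module and let $\mathbb S$ be a simple $\mathrm{Cl}^0$-module. Then $S'$ acts on $L=\mathbb S\otimes M$, and the $B_k'$, $0<k<N$, have half-integral weights. Since the spectrum of $B_k$ lies in $\Sigma_+$,
$$g_k=\mathrm i(-1)^p\quad\text{on the eigenspace of }B_k'\text{ of weight }p+\tfrac12.\tag{16}$$
So $g_k$ is a polynomial in $B_k'$. The algebra generated by $S'$ therefore contains $\mathrm{Cl}^0$ and the coefficients of $S$. Hence $L$ is simple and half-integral, and it determines both $\mathbb S$ and $M$.

Conversely, let $L$ be a half-integral simple module for $-q$, and define $g_k$ by (16). By (2) and (5), $s'_{ij}$ changes the $B_k'$-weight by an odd integer if exactly one of $i,j$ lies in $\{k,k+1\}$. Otherwise it changes this weight by an even integer. So $g_k$ anticommutes with $s'_{ij}$ in the first case and commutes with it in the second.

Also, $g_k$ is an odd function of $B_k'$. It follows that the $g_k$ satisfy the relations of $\mathrm{Cl}^0$, and that $s_{ij}=\gamma_j\gamma_is'_{ij}$ commutes with $\mathrm{Cl}^0$. Thus $L$ is a simple $\mathrm{Cl}^0\otimes Y$-module. So $L=\mathbb S\otimes M$, where $M$ is simple with all signs $+$.

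We have a bijection $L\leftrightarrow(\mathbb S,M)$, and $\dim\mathbb S=2^{\lfloor(N-1)/2\rfloor}$. For odd $N$ there is only one $\mathbb S$. For even $N$ there are two, distinguished by the central element $g_1g_3\cdots g_{N-1}$. By (16), this element acts as $\mathrm i^n(-1)^{\sum_j(\lambda_j-1/2)}$. Fixing $\mathbb S$ gives the parity condition. ∎

**Proof of Theorem C.** We work over $\mathcal O$. Each $W_r(a)$ embeds in a tensor product of vector evaluation modules, by the usual fusion procedure.

In §§4 and 6, every classical simple module was built from the trivial, Clifford and Möbius modules by three operations: tensoring with some $W_r(a)$, taking subquotients, and applying $\sharp$. The last operation commutes with tensoring. It also preserves each basic module up to isomorphism: conjugate by $\gamma_1$, or by $\operatorname{diag}(1,-1)$ in the first factor. This proves the classical case.

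For the non-classical case, let $\Phi(M)=\mathrm{Cl}\otimes M$ with the action $S'$. This is an exact functor from modules for $q$ to modules for $-q$, and likewise in the other direction. Conjugating the $B_k$ by $\sum_iE_{ii}\otimes\gamma_i$ gives
$$\Phi(V(a)\otimes M)\cong V(a)\otimes\Phi(M).$$

As before we may assume that $M$ has all signs $+$. Let $L=\mathbb S\otimes M$. The commuting involutions $g_k\otimes g_k$ have a nonzero common fixed space in $\mathrm{Cl}\otimes\mathbb S$, because the projection onto it has nonzero trace. Hence $M$ embeds in $\Phi(L)$.

The half-integral module $L$ is a subquotient of $V(a_1)\otimes\dots\otimes V(a_r)\otimes C$, with $C$ a Clifford module. So $M$ is a subquotient of $V(a_1)\otimes\dots\otimes V(a_r)\otimes\Phi(C)$. On $\Phi(C)$ each $B_k$ is a multiple of $g_k\otimes g_k$, so the $B_k$ commute. All composition factors of $\Phi(C)$ are therefore one-dimensional. ∎
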